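\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Compact Floor-Planning via Row and Column Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao, Lu, and Yen proved that every $n$-node plane triangulation has a
floor-plan of I-, L-, and T-modules that fits in an
$(n-1)\times\floor{\frac{2n+1}{3}}$ rectangle and can be found in $O(n)$
time. We give a simpler proof. The floor-plan grows in one pass along a
canonical ordering. Each new node costs one copied row, and a node with
exactly two earlier neighbors also costs one copied column. A short count
provides an ordering with at most $\frac{2n-5}{3}$ such nodes. The only
result assumed is that some canonical ordering can be found in linear time.
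\end{abstract}

\section{Introduction}

\emph{Floor-planning}, a problem that comes from VLSI layout, asks for a
division of a rectangle into rectilinear \emph{modules}, one for each node
of a given graph, whose contacts are exactly the edges of the graph. One
wants the modules to be simple and the rectangle to be small. The simplest
modules are the rectangle, or \emph{I-module}, and the unions of two
rectangles in the shape of an L or a T, called \emph{L-modules} and
\emph{T-modules}.

Yeap and Sarrafzadeh~\cite{YS} showed that two concave corners per module
suffice for plane triangulations, and He~\cite{He} showed that two
rectangles per module suffice. Liao, Lu, and Yen~\cite{LLY} used only I-,
L-, and T-modules and obtained size $(n-1)\times\floor{\frac{2n+1}{3}}$.
They start from an orderly spanning tree with few leaves, supplied by
Chiang, Lin, and Lu~\cite{CLL}. They then draw the tree, stretch it into a
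2-visibility drawing, grow branches into the gaps, and thin the branches.

Simpler constructions are known with weaker size bounds.
Kurowski~\cite{Kurowski} obtains the same three module types in size
$n\times(n-1)$. Alam et al.~\cite{Alam} thicken the T-contact
representations of de Fraysseix, Ossona de Mendez, and
Rosenstiehl~\cite{FOR} into eight-sided modules on an $O(n)\times O(n)$
grid. For an approach through graph transformations, see Zhang and
Sadasivam~\cite{ZS}.

This paper proves the full theorem of~\cite{LLY}. The proof is simpler in
two respects.
\begin{itemize}
\item The drawing takes one pass and is a floor-plan after every iteration.
No gaps have to be filled and no shapes repaired. One induction proves
correctness, and the size is read off from the number of copying operations.
\item The width bound is proved here instead of being imported. It needs
neither orderly spanning trees nor Schnyder's realizers~\cite{Schnyder}.
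From any canonical ordering we get two more by list insertion, and the best
of the three is good enough.
\end{itemize}

Several ideas come from earlier work. Lin, Lu, and Sun~\cite{LLS} build
visibility representations by inserting columns along the best of three
canonical orderings, and Biedl and Derka~\cite{BD} build rectangular duals
incrementally along a related ordering. Our modules have the same form as
those of~\cite{LLY}. Lemma~\ref{lemma:ears} is a version of the known bound
of $2n-5$ on the number of leaves in a realizer~\cite{BLM,CLL,LLS}, and its
two extra orderings are preorders of realizer trees, which are known to be
canonical~\cite{FO}. Dividing the nodes with two earlier neighbors into two
mirror-image classes is an idea that Chrobak and Nakano~\cite{CN} used for
straight-line drawings. What we add is the copying construction, with its
exact width, and a direct proof of Lemma~\ref{lemma:ears}.\footnote{We did
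not have the full texts of~\cite{Kurowski,ZS}, so we cannot exclude overlap
with their drawing steps.}

Section~\ref{section:order} finds the ordering,
Section~\ref{section:algorithm} turns it into a floor-plan, and
Section~\ref{section:conclusion} contains closing remarks.

\section{Canonical ordering with few ears}
\label{section:order}

A \emph{plane triangulation} is a simple plane graph all of whose faces,
the exterior one included, are triangles. Let $G$ be a plane triangulation
with $n\geq4$ nodes. An ordering $v_1,\ldots,v_n$ of its nodes is
\emph{canonical} if
\begin{itemize}
\item $v_1$, $v_2$, and $v_n$ are the exterior nodes, and
\item every interior node has at least two earlier neighbors and at least
one later neighbor.
\end{itemize}

\begin{lemma}[see~\cite{FPP,Kant}]
\label{lemma:canonical}
A canonical ordering of $G$ exists and can be found in $O(n)$ time.
\end{lemma}

Canonical orderings are often defined by the standard property below. We
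derive it from the definition above, since that is the definition we shall
verify later.

\begin{lemma}
\label{lemma:contour}
For every canonical ordering there are paths
$C_2=(v_1,v_2),C_3,\ldots,C_n$ from $v_1$ to $v_2$ with the following
property. For each $k\geq3$, the earlier neighbors of $v_k$ form a subpath
of $C_{k-1}$, and $C_k$ arises from $C_{k-1}$ by putting $v_k$ in place of
the zero or more nodes strictly between the ends of that subpath.
\end{lemma}

\begin{proof}
Let $G_k$ be the subgraph induced by $v_1,\ldots,v_k$, where $k\geq3$. From
any node outside $G_k$ we can reach the exterior node $v_n$ by moving to
later neighbors, and this walk avoids $G_k$. So all nodes outside $G_k$ lie
in its exterior face. As $G_k$ is induced, its interior faces are faces of
$G$, and hence triangles.

We construct $C_k$ inductively so that, together with the edge $(v_1,v_2)$,
it bounds the exterior face of $G_k$. Take $C_3=(v_1,v_3,v_2)$. For
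$k\geq4$, the node $v_k$ lies in the exterior face of $G_{k-1}$. Its
$d\geq2$ earlier neighbors are therefore on $C_{k-1}$, and its edges to them
cut that face into $d$ faces. The one incident to $(v_1,v_2)$ is the
exterior face of $G_k$. The others are triangles, so the $d$ neighbors are
consecutive on $C_{k-1}$, and $C_k$ is as described.
\end{proof}

We call the paths $C_k$ \emph{contours}. Let $\ell(v_k)$ and $r(v_k)$ be the
first and last nodes of the subpath in Lemma~\ref{lemma:contour}. We say
that $v_k$ \emph{covers} the nodes strictly between them. With the contour
in a doubly linked list, all these nodes are found in $O(\deg v_k)$ time.
Since $C_n=(v_1,v_n,v_2)$, each interior node $u$ is covered by exactly one
node, which we denote by $c(u)$.

A node $v$ is an \emph{ear} if it has exactly two earlier neighbors, so that
it covers nothing. The \emph{host} of an ear $v$ is whichever of $\ell(v)$
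and $r(v)$ comes later in the ordering. The node $v_3$ is always an ear. All
ears are interior nodes, because $v_n$ covers $v_{n-1}$.

\begin{lemma}
\label{lemma:ears}
A canonical ordering of $G$ with at most $\floor{\frac{2n-5}{3}}$ ears can
be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Take a canonical ordering $A=(v_1,\ldots,v_n)$ from
Lemma~\ref{lemma:canonical}. Throughout the proof, contours, hosts, $\ell$,
$r$, and $c$ refer to $A$. Build two more orderings as linked lists, in
$O(n)$ time, by treating $k=3,\ldots,n-1$ in turn:
\begin{itemize}
\item[$L$:] start from $(v_n,v_1,v_2)$ and insert $v_k$ immediately after
$\ell(v_k)$;
\item[$R$:] start from $(v_n,v_2,v_1)$ and insert $v_k$ immediately after
$r(v_k)$.
\end{itemize}

We first show that $L$ is canonical. Nothing is inserted immediately after
$v_n$ or $v_2$, so $L$ begins with $v_n,v_1$ and ends with $v_2$. By
induction, each $C_k$ with $k<n$ is a subsequence of $L$: the node $v_k$ is
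inserted immediately after $\ell(v_k)$, and thus before $r(v_k)$. Hence
every interior node $u$ comes after $\ell(u)$ and before $r(u)$ in $L$. It
also comes after $c(u)$. Indeed, either $c(u)=v_n$, or $c(u)$ was inserted
immediately after $\ell(c(u))$, which at that time preceded $u$ on the
contour. The nodes $\ell(u)$ and $c(u)$ are distinct, as they lie on opposite
sides of $u$ in $A$. So $L$ is canonical. Reading the contours backwards
shows the same for $R$.

Among the ears $v\neq v_3$ of $A$, suppose that $\alpha$ have host $r(v)$
and $\beta$ have host $\ell(v)$. These hosts are interior nodes, since $v_1$
and $v_2$ are consecutive only on $C_2$. Let $v$ be an ear of the first
kind, with host $u=r(v)$.
\begin{itemize}
\item \emph{The host $u$ determines $v$.} An edge can enter the contour only
when its later endpoint does, so the contour edge $(\ell(v),u)$ is
$(\ell(u),u)$. This edge leaves the contour only once, and $v$ is the node
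that removes it.
\item \emph{The host $u$ is not an ear of $L$.} Its neighbors $\ell(u)$,
$c(u)$, and $v$ all precede it in $L$. Here $v\neq\ell(u)$ because $v$
follows $u$ in $A$, and $v\neq c(u)$ because $v$ covers nothing.
\end{itemize}
So at most $n-3-\alpha$ of the $n-3$ interior nodes are ears of $L$.
Symmetrically, $R$ has at most $n-3-\beta$ ears. The numbers of ears of $A$,
$L$, and $R$ therefore add up to at most
\[
(1+\alpha+\beta)+(n-3-\alpha)+(n-3-\beta)=2n-5.
\]
Count the ears of each ordering and return one with the fewest.
\end{proof}

\section{The floor-planning algorithm}
\label{section:algorithm}

In a \emph{floor-plan} of $G$, a rectangle is partitioned into rectilinear
polygons with integer corners, one module for each node. Two modules must
\emph{touch}, that is, share a boundary segment of positive length, exactly
when their nodes are adjacent. The \emph{size} of the floor-plan is the
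height by the width of the rectangle.

\begin{theorem}[Liao, Lu, and Yen~\cite{LLY}]
\label{theorem:main}
Every plane triangulation with $n\geq3$ nodes has a floor-plan, computable
in $O(n)$ time, in which
\begin{enumerate}
\item each module is an I-module, an L-module, or a T-module, and
\item the height is at most $n-1$ and the width is at most
$\floor{\frac{2n+1}{3}}$.
\end{enumerate}
\end{theorem}

We view a floor-plan as an array of unit cells labeled by nodes. The module
of a node consists of the cells that carry its label. Let $n\geq4$, and let
$v_1,\ldots,v_n$ be a canonical ordering of $G$.

\medskip
\noindent\textbf{Algorithm} \textsc{CopyPlan}. Start with one row of two
cells, labeled $v_1$ and $v_2$ from left to right. For $k=3,\ldots,n$, do
the following.
\begin{description}
\item[Step 1.] Put a copy of the top row on top of the array.
\item[Step 2.] If $v_k$ is not an ear, then in the new row relabel as $v_k$
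the cells of the nodes that $v_k$ covers.
\item[Step 3.] If $v_k$ is an ear, let $u$ be its host and $w$ its other
earlier neighbor. In the top row, find the cell of $u$ that is next to $w$,
and replace its column by two identical columns. In the one nearer to $w$,
relabel as $v_k$ all cells above the lowest row of $u$.
\end{description}

Figure~\ref{figure:run} shows a complete run.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}[b]{|cc|}\hline 1&2\\\hline\end{array}
\;\to\;
\begin{array}[b]{|ccc|}\hline 1&\mathbf3&2\\1&2&2\\\hline\end{array}
\;\to\;
\begin{array}[b]{|cccc|}\hline
1&\mathbf4&3&2\\1&3&3&2\\1&2&2&2\\\hline\end{array}
\;\to\;
\begin{array}[b]{|ccccc|}\hline
1&4&3&\mathbf5&2\\1&4&3&\mathbf5&2\\1&3&3&3&2\\1&2&2&2&2\\\hline\end{array}
\;\to\;
\begin{array}[b]{|ccccc|}\hline
1&4&\mathbf6&5&2\\1&4&3&5&2\\1&4&3&5&2\\1&3&3&3&2\\1&2&2&2&2\\\hline
\end{array}
\;\to\;
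\begin{array}[b]{|ccccc|}\hline
1&\mathbf7&\mathbf7&\mathbf7&2\\1&4&6&5&2\\1&4&3&5&2\\1&4&3&5&2\\
1&3&3&3&2\\1&2&2&2&2\\\hline\end{array}
\]
\caption{Nodes 3, 4, and 5 are ears on the contour edges $(1,2)$, $(1,3)$,
and $(3,2)$, with hosts 2, 3, and 3. Node 6 covers node 3, and node 7 covers
nodes 4, 6, and 5.}
\label{figure:run}
\end{figure}

\begin{lemma}
\label{lemma:main}
Suppose that the ordering has $e$ ears. Then
\begin{enumerate}
\item \textsc{CopyPlan} produces a floor-plan of $G$ made of I-, L-, and
T-modules;
\item this floor-plan has size $(n-1)\times(e+2)$; and
\item the corners of its modules can be computed in $O(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Statement 1.} We show that the array has the following properties once
$v_k$ has been placed.
\begin{enumerate}
\item[(a)] The modules of two of the nodes $v_1,\ldots,v_k$ touch exactly
when the nodes are adjacent.
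\item[(b)] Each module consists of a \emph{base}, which is a nonempty run of
cells in one row, and a \emph{stem}, which is a possibly empty rectangle
whose bottom side lies within the top side of the base.
\item[(c)] The top row consists of one run for each node of $C_k$, in order.
Two consecutive nodes of $C_k$ touch along one vertical line in every row
from the base of the later node to the top row, inclusive. (``Later'' refers
to the canonical ordering.)
\end{enumerate}
These properties hold for $k=2$. Copying the top row or a column preserves
them, because it changes no contact between labels and only stretches bases
and stems, or gives a base in the top row a stem of the same width. It
remains to check the two relabelings.

In Step 2, property (c) shows that the relabeled cells form one run, which
is the base of $v_k$. It touches $\ell(v_k)$ and $r(v_k)$ at its ends, the
covered nodes below it, and nothing else. The covered nodes get back the
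modules they had before Step 1. No contact is lost, since the old rows are
unchanged. The top row now reads $C_k$. For the two new pairs of consecutive
nodes, (c) concerns the top row only, and the other pairs are unaffected.

In Step 3, the host $u$ is later than $w$. By (c), from the base of $u$
upward, the chosen copy consists of cells of $u$, with $u$ on one side and
$w$ on the other. By Step 1, at least one of these cells lies above the base
of $u$. So $v_k$ becomes a rectangle of width one that reaches the top row.
It has $u$ below it, $u$ along one whole side, and $w$ along the other. This
gives $v_k$ exactly its required contacts and gives (c) for the two new
pairs, while the other pairs are unaffected. The relabeled cells bordered
only cells of $u$ and $w$, and these two nodes still touch in the base row
of $u$. Hence no contact is lost. Finally, the stem of $u$ loses an outermost
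column and remains a rectangle standing on its base, so (b) holds.

For $k=n$, properties (a) and (b) say that the array is a floor-plan of $G$.
A module with an empty stem is an I-module. Any other module is an I-, L-,
or T-module according as its base extends beyond its stem on zero, one, or
two sides.

\emph{Statement 2.} The initial array is $1\times2$. Each of the $n-2$
iterations adds one row, and each ear adds one column.

\emph{Statement 3.} We do not store the cells. We keep the vertical grid
lines in a doubly linked list. For each node we record its base row, the two
lines bounding its base, and the two lines bounding its stem, which
initially equal those of the base. A node on the contour implicitly reaches
the top row.

Step 1 then increments a row counter. Step 2 records the final top row of
each covered node, and creates the record of $v_k$ from the stem lines of
$\ell(v_k)$ and $r(v_k)$. In Step 3, copying the column amounts to splitting
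it by a new line. We insert this line into the list next to the line between
$u$ and $w$, on the side of $u$. The two lines bound $v_k$, whose base row is
one above that of $u$. The new line replaces the old one as a side of the
stem of $u$, and no other record changes.

Iteration $k$ thus takes $O(\deg v_k)$ time, for a total of $O(n)$. At the
end, numbering the lines $0,1,\ldots,e+2$ in list order gives all the
coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $n=3$, place a $1\times2$ rectangle on two unit squares. For $n\geq4$,
apply Lemma~\ref{lemma:main} to the ordering of Lemma~\ref{lemma:ears}. The
height is $n-1$, and the width is at most
$\floor{\frac{2n-5}{3}}+2=\floor{\frac{2n+1}{3}}$.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

The theorem of Liao, Lu, and Yen reduces to two elementary facts. A canonical
ordering with $e$ ears yields an $(n-1)\times(e+2)$ floor-plan by copying
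rows and columns, and three explicit orderings have at most $2n-5$ ears in
total. Since each base occupies one row, the construction also keeps the
additional property from~\cite{LLY} that the horizontal branches of L- and
T-modules have height one. We have not addressed their question of whether
the area bound is optimal in the worst case.

\end{document}
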